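\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[dvipsnames]{xcolor}
\usepackage{ytableau}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ballot}[2]{\mathtt{Ballot}_{#2}(#1)}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Alt}{\mathcal{A}}
\newcommand{\blank}{\phantom{2}}
\newcommand{\bb}{{\sf b}}

\begin{document}
\pagestyle{plain}

\title{Genomic tableaux and the Pieri rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Littlewood-Richardson rule for $K$-theory of
Grassmannians in terms of ballot \emph{genomic tableaux} [Pechenik-Yong '16].
The only input is the Pieri rule [Lenart '00]. As in the classical argument of
[Stembridge '02] and its set-valued version [Ikeda-Shimazaki '14], unwanted
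tableaux cancel in an alternating sum. Here no involution has to be
constructed. After one box is adjoined to a skew shape, the symmetry needed for
the cancellation follows from commutativity of the Grothendieck ring.
\end{abstract}
\maketitle

\tableofcontents

\ytableausetup{boxsize=1.4em,aligntableaux=center}

\section{Introduction}

\subsection{History and overview}
Products of Schubert classes in the cohomology of a Grassmannian are counted by
ballot semistandard tableaux. In $K$-theory, multiplication by a one-row class
was determined by C.~Lenart \cite{Lenart}, and the general product by A.~Buch
\cite{Buch}, using \emph{set-valued tableaux}. Later rules use \emph{puzzles}
\cite{Vakil} or \emph{increasing tableaux} \cite{TY}.

In \cite{PY}, O.~Pechenik and A.~Yong found a rule that keeps both the skew shape
and the ballot condition of the classical statement. It counts \emph{genomic
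tableaux}. Each of their three proofs is a bijection to one of the earlier
$K$-theoretic rules. The shortest complete route we know combines their bijection
to set-valued tableaux \cite[\S5.2]{PY} with the proof of Buch's rule by
T.~Ikeda and T.~Shimazaki \cite{IS}. That proof starts from a determinantal
formula and constructs involutions of Bender-Knuth type on set-valued tableaux.
For proofs of Buch's rule by crystals, see \cite{LMS,MTY}.

We derive the genomic rule directly from Lenart's Pieri rule. The argument uses
no set-valued tableaux, Bender-Knuth involutions, insertion or
\emph{jeu de taquin}, and no other Littlewood-Richardson rule. For comparison with
\cite{IS}, Section~\ref{sec:pieri} also derives the Pieri rule from the
determinantal formula in a few lines. We do not treat the shifted rule
\cite[Theorem~8.1]{PY}.

Several ingredients have precedents. Cancelling tableaux at their first failure
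of the ballot condition is the method of \cite{Gasharov,RS,Stembridge} and, in
$K$-theory, of \cite{IS}. The Pieri rule is also the starting point of
\cite{BKT,TY}. Proposition~\ref{prop:F}(II) is a conjugate form of an identity of
H.~Li, J.~Morse and P.~Shields \cite[\S3.2]{LMS}, who obtain it from the Pieri rule
too. Up to signs, transposition and the substitution $z_i=-1-t_i$, our polynomials
$F_{\nu/\lambda}$ are the generating series of the \emph{valued-set tableaux} of
T.~Lam and P.~Pylyavskyy \cite{LP}. What we add is the choice of marks, which ties
these polynomials to genes, and the one-box identity (\ref{eqn:onebox}), which
replaces the involution.

\subsection{Genomic tableaux}
We recall the definitions of \cite[\S1.2]{PY}. The {\bf reading order} on the
boxes of a skew shape goes through the rows from top to bottom, each from right
to left. In a semistandard tableau, it lists the boxes with a given entry $i$
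from right to left. A {\bf genomic tableau} is a semistandard tableau in which
each such list is cut into nonempty consecutive blocks, no block having two
boxes in one row. These blocks are the {\bf genes} of {\bf family} $i$. We name
them $\GG_{i,1},\GG_{i,2},\ldots,\GG_{i,\mu_i}$ in reading order, and call
$\mu=(\mu_1,\mu_2,\ldots)$ the {\bf content}.

A {\bf genotype} keeps one box from each gene, and its entries in reading order
form a word. A word is {\bf ballot} if, for each $i$, every initial segment has at
least as many $i$'s as $(i+1)$'s. A genomic tableau is {\bf ballot} if all its
genotypes give ballot words; its content is then a partition. Let
\[\ballot{\nu/\lambda}{\mu}=\{\text{ballot genomic tableaux of shape $\nu/\lambda$
and content $\mu$}\}.\]
If $\lambda\not\subseteq\nu$, there are no tableaux of shape $\nu/\lambda$.

\begin{example}\label{ex:genomic}
Write $i_j$ in the boxes of $\GG_{i,j}$. Then
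\[T=\ytableaushort{{*(lightgray)\blank}{*(lightgray)\blank}{1_2}{1_1},
{*(lightgray)\blank}{1_2}{2_1},{2_1}}\]
has content $(2,1)$. Three of its genotypes read $112$ and the fourth reads $121$,
so $T$ is ballot.\qed
\end{example}

\subsection{The genomic rule in Schubert calculus}
Let $X={\rm Gr}_k({\mathbb C}^n)$, with $0<k<n$. Its Schubert varieties $X_\lambda$
are indexed by the partitions $\lambda\subseteq k\times(n-k)$. The classes of their
structure sheaves are a ${\mathbb Z}$-basis of the commutative ring $K^0(X)$, with
$[{\mathcal O}_{X_\emptyset}]=1$. Write
\[[{\mathcal O}_{X_\lambda}]\cdot[{\mathcal O}_{X_\mu}]
=\sum_\nu a_{\lambda,\mu}^\nu[{\mathcal O}_{X_\nu}].\]

\begin{theorem}[{Genomic Littlewood-Richardson rule \cite[Theorem~1.4]{PY}}]
\label{thm:main}
For all $\lambda,\mu,\nu\subseteq k\times(n-k)$,
\[a_{\lambda,\mu}^\nu=(-1)^{|\nu|-|\lambda|-|\mu|}\,\#\ballot{\nu/\lambda}{\mu}.\]
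\end{theorem}

A {\bf horizontal strip} is a skew shape having at most one box per column. The
following is the one result we quote in proving Theorem~\ref{thm:main}. A
geometric proof of it is in \cite[\S3]{BR}.

\begin{theorem}[{C.~Lenart \cite[Theorem~3.2]{Lenart}}]\label{thm:pieri}
Let $1\leq p\leq n-k$. If $\nu/\lambda$ is a horizontal strip with $s\geq1$ boxes in
$r$ nonempty rows, then
\[a_{\lambda,(p)}^\nu=(-1)^{s-p}\binom{r-1}{s-p}.\]
Otherwise $a_{\lambda,(p)}^\nu=0$.
\end{theorem}

The proof of Theorem~\ref{thm:main} has three steps:
\begin{enumerate}
\item Iterating the Pieri rule gives \emph{marked tableaux}
(Section~\ref{sec:marked}).
\item Marked tableaux without \emph{violations} count ballot genomic tableaux
(Section~\ref{sec:genes}).
\item Marked tableaux with a violation cancel (Section~\ref{sec:cancel}).
\end{enumerate}

\section{Marked tableaux}\label{sec:marked}

A {\bf marked tableau} is a semistandard tableau with some of its boxes marked,
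subject to one rule: a box whose left neighbor has the same entry must be marked.
The {\bf weight} of a marked tableau $M$ is
\[{\bf t}^M:=\prod_i t_i^{\#\text{ marked $i$'s in $M$}}.\]
Let $F_{\nu/\lambda}(t_1,\ldots,t_\ell)$ be the sum of the weights of the marked
tableaux of shape $\nu/\lambda$ with entries at most $\ell$. When no variables are
shown, $\ell=k$.

\begin{proposition}\label{prop:F}
\leavevmode
\begin{itemize}
\item[(I)] For every skew shape $\theta$, $F_\theta(t_1,t_2)=F_\theta(t_2,t_1)$.
\item[(II)] For $\lambda,\nu\subseteq k\times(n-k)$,
\[F_{\nu/\lambda}=\sum_{\mu\subseteq k\times(n-k)}
(-1)^{|\nu|-|\lambda|-|\mu|}a_{\lambda,\mu}^\nu\,F_\mu.\]
\end{itemize}
\end{proposition}
\begin{proof}
Set $\sigma_\lambda:=(-1)^{|\lambda|}[{\mathcal O}_{X_\lambda}]$ and
\[E(t):=1+(1+t)\sum_{p=1}^{n-k}t^{p-1}\sigma_{(p)}.\]
In one variable, $F_{\nu/\lambda}(t)=0$ unless $\nu/\lambda$ is a horizontal strip.
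For a strip with $s$ boxes in $r$ nonempty rows,
$F_{\nu/\lambda}(t)=t^{s-r}(1+t)^r$, since only the leftmost box of each row may be
unmarked. For $s\geq1$ this equals $(1+t)\sum_p\binom{r-1}{s-p}t^{p-1}$. So
Theorem~\ref{thm:pieri} says that
\begin{equation}\label{eqn:pieri}
E(t)\,\sigma_\lambda=\sum_\nu F_{\nu/\lambda}(t)\,\sigma_\nu.
\end{equation}
A marked tableau is a sequence of marked horizontal strips, one for each entry.
Hence
\begin{equation}\label{eqn:iterated}
E(t_1)\cdots E(t_\ell)\,\sigma_\lambda
=\sum_\nu F_{\nu/\lambda}(t_1,\ldots,t_\ell)\,\sigma_\nu.
\end{equation}
Since $E(t_1)E(t_2)=E(t_2)E(t_1)$ and every skew shape fits in the rectangle of some
Grassmannian, (I) follows. Taking $\lambda=\emptyset$ gives
$E(t_1)\cdots E(t_k)=\sum_\mu F_\mu\sigma_\mu$. Multiplying this by $\sigma_\lambda$ and
comparing with (\ref{eqn:iterated}) gives (II).
\end{proof}

\section{Violations and genes}\label{sec:genes}

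A box with entry $i+1\geq2$, marked or not, is a {\bf violation} if the boxes read
strictly before it include at least as many marked $(i+1)$'s as marked $i$'s. For
a partition $\mu$ with at most $k$ parts, put $\mu_{k+1}=0$ and define the polynomial
\[w_\mu:=t_1^{\mu_1}\cdots t_k^{\mu_k}\prod_{i:\,\mu_i>\mu_{i+1}}(1+t_i^{-1}).\]

\begin{lemma}\label{lem:good}
The marked tableaux of shape $\nu/\lambda$ with entries at most $k$ and no violation
have total weight
\[\sum_\mu\#\ballot{\nu/\lambda}{\mu}\,w_\mu,\]
where $\mu$ runs over partitions with at most $k$ parts.
\end{lemma}
\begin{proof}
Given a marked tableau $M$, list its $i$'s in reading order and cut the list after
each marked box. The marking rule says exactly that equal neighbors in a row are
separated by a cut. Thus the blocks are the genes of a genomic tableau $T$, say of
content $\mu$. Conversely, the marked tableaux that give $T$ are obtained by marking
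the last box of every gene and then, for an arbitrary set of families $i$ with
$\mu_i>0$, erasing the mark of the last gene $\GG_{i,\mu_i}$.

In any genotype of $T$, the $j$th letter $i$ comes from $\GG_{i,j}$. A word is ballot
exactly when, for all $i$ and $j$, its $j$th letter $i+1$ (if any) is preceded by a
$j$th letter $i$. Hence, as in \cite[\S5.2]{PY}, $T$ is ballot if and only if, for
every box $\bb$ of every gene $\GG_{i+1,j}$,
\begin{equation}\label{eqn:ballot}
\text{$\GG_{i,j}$ exists and its last box is read before $\bb$.}
\end{equation}
In $M$, such a box $\bb$ is preceded by exactly $j-1$ marked $(i+1)$'s. So $\bb$ is not
a violation if and only if at least $j$ marked $i$'s precede it, that is,
(\ref{eqn:ballot}) holds and the last box of $\GG_{i,j}$ is marked.

Therefore $M$ has no violation if and only if $T$ is ballot and marks were erased
only in families $i$ with $\mu_i>\mu_{i+1}$. For a fixed ballot $T$, these $M$ have total
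weight $w_\mu$.
\end{proof}

\begin{example}
We indicate marks by stars. The tableau $T$ of Example~\ref{ex:genomic} comes from
\[\ytableaushort{{*(lightgray)\blank}{*(lightgray)\blank}{1}{1^*},
{*(lightgray)\blank}{1^*}{2},{2^*}}\]
and from the three tableaux obtained by erasing one or both of the lower stars.
Their total weight is $t_1(1+t_1)(1+t_2)=w_{(2,1)}$.\qed
\end{example}

\section{Cancellation}\label{sec:cancel}

Let the symmetric group $S_k$ permute $t_1,\ldots,t_k$, and define
\[\Alt(f):=\sum_{\pi\in S_k}{\rm sgn}(\pi)\,\pi(\delta f),\qquad
\text{where }\ \delta:=\prod_{j=1}^k(1+t_j)^{k-j}.\]
For $i<k$, the polynomial $\delta/(1+t_i)$ is symmetric in $t_i,t_{i+1}$. Hence
\begin{equation}\label{eqn:kill}
\Alt(f)=0\quad\text{whenever $(1+t_i)f$ is symmetric in $t_i,t_{i+1}$.}
\end{equation}

\begin{lemma}\label{lem:bad}
The total weight of the marked tableaux of shape $\nu/\lambda$ with entries at most
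$k$ and at least one violation is annihilated by $\Alt$.
\end{lemma}
\begin{proof}
Let $M$ be such a tableau. Let $\bb$ be its first violation in reading order, and
let $i+1$ be the entry of $\bb$. While reading $M$, keep the tally
\[d=\#\{\text{marked $i$'s read so far}\}-\#\{\text{marked $(i+1)$'s read so far}\}.\]
An $i+1$ before $\bb$ is read only when $d\geq1$. So $d\geq0$ until we reach $\bb$, and
$d=0$ just before $\bb$.

Let $\theta$ consist of $\bb$ and all later boxes with entry $i$ or $i+1$. Every box
strictly south and weakly east of $\bb$ has entry greater than $i+1$. Thus $\theta$ is
the part weakly southwest of $\bb$ of the skew shape occupied by $i$ and $i+1$. In
particular, $\theta$ is a skew shape with northeast corner $\bb$, and $\bb$ is its only
box in that column.

\smallskip
\noindent
({\sf No box of $\theta$ other than $\bb$ shares an edge with an $i$ or $i+1$ outside
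$\theta$}): Such an outside box is read before $\bb$. So it would lie in the row just
above $\bb$, strictly west of $\bb$, and by column strictness it would contain $i$.
Suppose it exists. Let $h\geq1$ be the number of $(i+1)$'s in the row of $\bb$ weakly
east of $\bb$. By semistandardness, the $h$ boxes above them all contain $i$, and so
do their left neighbors. Hence these $h$ boxes are marked. From the first of them
until just before $\bb$, we read at least $h$ marked $i$'s and only $h-1$ entries
$i+1$. This gives $d\geq1$ just before $\bb$, a contradiction.

\smallskip
\noindent
({\sf Refilling $\theta$}): Let $\mathcal B$ be the set of marked tableaux of shape
$\theta$ with entries in $\{i,i+1\}$ and with $i+1$ in $\bb$. The restriction of $M$ to
$\theta$ is in $\mathcal B$, and replacing it by any element of $\mathcal B$ gives a marked
tableau. Indeed, we need only check neighbors across the boundary of $\theta$. An
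outside entry other than $i,i+1$ is less than both or greater than both. An
outside $i$ or $i+1$ can only be above or to the right of $\bb$; the entry of $\bb$ is
unchanged, and neither of these neighbors constrains its mark.

The new tableau has the same first violation $\bb$, the same $i$ and the same $\theta$.
So refilling partitions the tableaux of the lemma into classes, and it suffices
to show that $\Alt$ annihilates the total weight of each class.

\smallskip
\noindent
({\sf Adjoining one box}): The class of $M$ has total weight $uB$, where $u$ is the
weight of $M$ outside $\theta$ and $B$ is the total weight of $\mathcal B$. Since $d=0$
just before $\bb$, the monomial $u$ has equal exponents on $t_i$ and $t_{i+1}$.

Let $\theta^+$ be the skew shape obtained from $\theta$ by adjoining a new box directly
above $\bb$. In a marked tableau of shape $\theta^+$ with entries in $\{i,i+1\}$, the new
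box must contain $i$ and $\bb$ must contain $i+1$. The new box is alone in its row, so
its mark is optional. Therefore
\begin{equation}\label{eqn:onebox}
(1+t_i)\,B=F_{\theta^+}(t_i,t_{i+1}).
\end{equation}
By Proposition~\ref{prop:F}(I), $(1+t_i)uB$ is symmetric in $t_i,t_{i+1}$. Now
(\ref{eqn:kill}) gives $\Alt(uB)=0$.
\end{proof}

\begin{example}
Below, $\theta$ is colored, and $\bb$ is its unmarked $2$:
\[M=\ytableaushort{{*(lightgray)\blank}{*(lightgray)\blank}{1}{1^*},
{*(lightgray)\blank}{*(SkyBlue)1}{*(SkyBlue)2}{2^*},{*(SkyBlue)2^*}}
\qquad\qquad
\theta^+=\ytableaushort{\none\none{\blank},
\none{*(SkyBlue)\blank}{*(SkyBlue)\blank},{*(SkyBlue)\blank}}\]
Here $u=t_1t_2$ and $B=(1+t_2)(1+t_1+t_2)(2+t_1+t_2)$. The new box supplies the factor
$1+t_1$ that makes $B$ symmetric.\qed
\end{example}

\section{Proof of the Genomic Littlewood-Richardson rule (Theorem~\ref{thm:main})}

By Lemmas~\ref{lem:good} and~\ref{lem:bad},
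\begin{equation}\label{eqn:expansion}
\Alt(F_{\nu/\lambda})=\sum_\mu\#\ballot{\nu/\lambda}{\mu}\,\Alt(w_\mu),
\end{equation}
summed over partitions $\mu$ with at most $k$ parts.

A straight shape $\mu$ carries exactly one ballot genomic tableau. Indeed, suppose
each row above row $r$ is filled with its own index. The entries of row $r$ are at
least $r$, and a genotype containing the rightmost one shows that they are at most
$r$. So by induction each row $r$ is filled with $r$'s. The genes are then single
boxes, and this tableau is ballot of content $\mu$. Thus (\ref{eqn:expansion}) gives
$\Alt(F_\mu)=\Alt(w_\mu)$.

Applying $\Alt$ to Proposition~\ref{prop:F}(II) now yields
\begin{equation}\label{eqn:second}
\Alt(F_{\nu/\lambda})=\sum_{\mu\subseteq k\times(n-k)}
(-1)^{|\nu|-|\lambda|-|\mu|}a_{\lambda,\mu}^\nu\,\Alt(w_\mu).
\end{equation}
The top-degree part of $\Alt(w_\mu)$ is the antisymmetrization of the monomial
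$\prod_j t_j^{\mu_j+k-j}$, whose exponents strictly decrease. These top-degree parts
are nonzero and have pairwise disjoint sets of monomials, so the $\Alt(w_\mu)$ are
linearly independent. Comparing (\ref{eqn:expansion}) with (\ref{eqn:second}) proves
the theorem.\qed

\section{The Pieri rule from the determinantal formula}\label{sec:pieri}

Theorem~\ref{thm:pieri} was used only in its equivalent form (\ref{eqn:pieri}). For a
reader who prefers the starting point of \cite{IS}, we prove (\ref{eqn:pieri}) from
the determinantal formula. Put $m=n-k$ and
\[J(f):=\prod_{c<c'}(x_c-x_{c'})^{-1}\sum_{\pi\in S_m}{\rm sgn}(\pi)\,
\pi\Bigl(f\prod_{c=1}^m x_c^{m-c}(1+x_c)^{c-1}\Bigr).\]
The formula says that there is a ring homomorphism from the symmetric polynomials
in $x_1,\ldots,x_m$ to $K^0(X)$ with the following property. For a partition $\lambda$
with $\lambda_1\leq m$ and conjugate $\lambda'$, it sends $J({\bf x}^{\lambda'})$ to
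$\sigma_\lambda$ if $\lambda$ has at most $k$ rows, and to $0$ otherwise. (See
\cite[\S2]{IN} and \cite[\S8]{Buch}. We have changed the signs of the variables and
used $X\cong{\rm Gr}_m({\mathbb C}^n)$, which transposes diagrams.)

Let $e:=\prod_{c=1}^m(1+x_c+tx_c)$. Since $e$ is symmetric,
$e\,J({\bf x}^{\lambda'})=J(e\,{\bf x}^{\lambda'})$. If $\lambda'_c=\lambda'_{c+1}$ and $f$
involves neither $x_c$ nor $x_{c+1}$, then
\begin{equation}\label{eqn:killx}
J\bigl({\bf x}^{\lambda'}x_{c+1}(1+x_c)f\bigr)=0,
\end{equation}
because the polynomial being antisymmetrized is symmetric in $x_c,x_{c+1}$. For each
maximal run $\lambda'_p=\cdots=\lambda'_q$, expand the corresponding factors of $e$ as
\[\prod_{c=p}^q(1+x_c+tx_c)=1+(1+t)\sum_{j=p}^q x_j\prod_{c=p}^{j-1}(1+x_c+tx_c).\]
In the $j$th summand, (\ref{eqn:killx}) lets us replace $1+x_c+tx_c$ by $tx_c$ for
$c=j-1,j-2,\ldots,p$ in turn. What remains is
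\[1+(1+t)\sum_{j=p}^q t^{j-p}x_px_{p+1}\cdots x_j.\]
Thus each run either adds nothing to $\lambda$, or adds $j-p+1$ boxes to one row with
weight $(1+t)t^{j-p}$. These choices produce each horizontal strip $\nu/\lambda$ with
$\nu_1\leq m$ once, so
\[e\,J({\bf x}^{\lambda'})=\sum_{\nu:\,\nu_1\leq m}F_{\nu/\lambda}(t)\,J({\bf x}^{\nu'}).\]
Map this identity to $K^0(X)[t]$. The case $\lambda=\emptyset$ shows that $e$ maps to
$E(t)$, and the general case is then (\ref{eqn:pieri}).\qed

\end{document}
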